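\documentclass[11pt,twoside,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\ez{\epsilon}
\def\vz{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\def\loc{{\mathrm{loc}}}
\def\dom{{\mathcal D}(\Delta)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large The Li-Yau Inequality on Metric Measure Spaces\\
via the Bakry-Ledoux Estimate
\footnotetext{\hspace{-0.35cm}
2020 \emph{Mathematics Subject Classification}. Primary 53C23; Secondary 58J35, 47D07.
\endgraf
{\it Key words and phrases}. Li-Yau inequality, Bakry-Ledoux estimate, heat flow, metric measure space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

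\begin{center}
\begin{minipage}{11cm}\small
\noindent{\bf Abstract} Let $(X,d,\mu)$ be an $RCD^\ast(0,N)$ space of finite or infinite measure. We give a short proof of Jiang's theorem that the heat flow of a non-negative function $f\in L^q(X)$, $1\le q<\infty$, satisfies the sharp Li-Yau inequality. For bounded $f$, one application of the Bakry-Ledoux gradient estimate shows that $\exp\{H_{\ez t^2}\log(1+H_tf)+N\ez t/2\}$ is a supersolution to the heat equation. We compare it with $1+H_tf$ and let $\ez\to0$. The Bochner inequality and the estimates for derivatives of the heat kernel are not needed.
\end{minipage}

\vspace{0.6cm}

\begin{minipage}{11cm}\small
\noindent{\bf R\'esum\'e} Nous donnons une preuve courte du th\'eor\`eme de Jiang sur l'in\'egalit\'e de Li-Yau dans les espaces $RCD^\ast(0,N)$ de mesure finie ou infinie. Elle consiste \`a construire une sur-solution de l'\'equation de la chaleur \`a l'aide de l'estimation de Bakry-Ledoux, et n'utilise ni l'in\'egalit\'e de Bochner ni les estimations des d\'eriv\'ees du noyau de la chaleur.
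\end{minipage}
\end{center}

\section{Introduction}

Lower bounds on the Ricci curvature were given a meaning on metric measure spaces by Lott and Villani \cite{lv09} and by Sturm \cite{st06}. Requiring in addition a linear heat flow $H_t$ leads to the $RCD(K,\infty)$ spaces of \cite{ags14b,agmr15}, and to the $RCD^\ast(K,N)$ spaces of \cite{eks15,ams19}. On an $RCD^\ast(0,N)$ space, the curvature and dimension bounds are expressed by the Bakry-Ledoux estimate
\begin{equation}\label{bl}
|\nabla H_sg|^2+\frac{2s}{N}(\Delta H_sg)^2\le H_s(|\nabla g|^2),\qquad g\in W^{1,2}(X),\ s>0;
\end{equation}
see \cite{bl06,eks15}. In this article we show that the Li-Yau inequality can be read off directly from \eqref{bl}.

Li and Yau \cite{ly86} proved their inequality on Riemannian manifolds by combining the Bochner formula with the maximum principle. Semigroup proofs, based on the same formula, were given by Bakry and Ledoux \cite{bl06}, Baudoin and Garofalo \cite{bg11}, and Bakry, Bolley and Gentil \cite{bbg17}. The semigroup method was carried over to compact Alexandrov spaces by Qian, Zhang and Zhu \cite{qzz13}, and to $RCD^\ast(0,N)$ spaces of finite measure by Garofalo and Mondino \cite{gm14}. Jiang \cite[Theorem 1.1]{ji15} removed the restriction on the measure and obtained the following result. Here and below, $(X,d)$ is complete, separable and connected, and $\mu$ is a locally finite Borel measure with full support.

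\begin{thm}[Li-Yau Inequality]\label{main}
Let $(X,d,\mu)$ be an $RCD^\ast(0,N)$ space, $1\le N<\infty$. Let $1\le q<\infty$, let $f\in L^q(X)$ be non-negative and not zero $\mu$-a.e., and let $u(\cdot,t)=H_tf$ be the solution to the heat equation starting from $f$. Then, for every $T>0$, one has $\log u(\cdot,T)\in W^{1,2}_\loc(X)$ and
\begin{equation}\label{ly}
|\nabla\log u(\cdot,T)|^2-\frac{\partial}{\partial t}\log u(\cdot,T)\le\frac N{2T},\qquad\mu\text{-a.e.}
\end{equation}
\end{thm}

The time derivative is taken in $L^1_\loc(X)$, and its existence at every $T>0$ is part of what we prove. It agrees $\mu$-a.e. with the pointwise derivative used in \cite{ji15}, both being limits of the same difference quotients. As in \cite{ji15}, the theorem applies to the heat kernel $p_t$.

\begin{cor}\label{kernel}
On an $RCD^\ast(0,N)$ space with $1\le N<\infty$, for all $y\in X$ and $t>0$,
$$|\nabla\log p_t(\cdot,y)|^2-\frac{\partial}{\partial t}\log p_t(\cdot,y)\le\frac N{2t},\qquad\mu\text{-a.e.}$$
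\end{cor}

The proofs in \cite{gm14,ji15} differentiate the functional $H_t(H_{T-t}f\,|\nabla\log H_{T-t}f|^2)$, with $f$ raised by a small constant, and apply the Bochner inequality to $\log H_{T-t}f$. This involves third order derivatives. To justify it, \cite{ji15} uses Gaussian bounds for the heat kernel and its derivatives, gradient estimates for the Poisson equation, cut-off functions with bounded Laplacian, Savar\'e's self-improvement theorem \cite{sa14} and a generalized Bochner inequality. Later, Zhang and Zhu \cite{zz16} obtained local estimates by means of a local Bochner inequality and a non-smooth pointwise maximum principle, and Gigli and Tamanini \cite{gt17} treated compact spaces by means of the Bochner inequality and a comparison principle. Recently, Baudoin and Yang \cite{by26} characterized Li-Yau inequalities with unspecified constants on Dirichlet spaces, without curvature assumptions.

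Our proof of Theorem \ref{main} starts instead from an inequality which contains no derivative.

\begin{thm}[Integrated Li-Yau Inequality]\label{int}
Let $(X,d,\mu)$ be an $RCD^\ast(0,N)$ space, $1\le N<\infty$, and let $0\le f\in L^1(X)\cap L^\infty(X)$. Then, for all $s,T>0$,
\begin{equation}\label{ily}
H_s\log(1+H_Tf)\ge\log(1+H_Tf)-\frac{Ns}{2T},\qquad\mu\text{-a.e.}
\end{equation}
\end{thm}

On a manifold, \eqref{ily} is what one gets by integrating the Li-Yau inequality $\Delta\log u\ge-N/(2T)$ along the heat flow. Our observation is that it is easier to prove \eqref{ily} first. The function $v_t=\log(1+H_tf)$ solves $\partial_tv=\Delta v+|\nabla v|^2$. By \eqref{bl} and the completion of a square, $w_t=H_{\ez t^2}v_t$ satisfies
$$\partial_tw\ge\Delta w+|\nabla w|^2-\frac{N\ez}2.$$
Since $w_0=v_0$, comparison gives $w_T\ge v_T-N\ez T/2$, which is \eqref{ily}. Only first derivatives of $v$ appear, and the extra heat flow provides the Laplacian of $w$. The bound on $\Delta H_t$ that is needed to pass to $f\in L^q(X)$ then comes out of \eqref{ily} itself.

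Besides \eqref{bl}, we use only the basic calculus of the Dirichlet form and, in the last step, the fact that $u$ is locally bounded away from zero, so that $\log u$ makes sense.

Several ingredients are borrowed. The weight $t^2$, and the pairing with a backward heat flow, come from the semigroup proofs \cite{bl06,bg11,gm14,ji15}, of which ours may be seen as a finite difference counterpart. The closest precedents for the key step concern the first order Hamilton-Jacobi equation. Bakry, Gentil and Ledoux \cite{bgl15} commute its solution operator with heat flows run for different times, and Kuwada \cite{ku15} uses the dimensional term of \eqref{bl} to pay for a varying time; see also \cite{bbg12,eks15}. We apply this idea to the viscous equation solved by $v$. Finally, deriving an $L^1$-bound for $\Delta H_t$ from the Li-Yau inequality is a classical device on manifolds; see Varopoulos \cite{va89} and Ledoux \cite{le94}.

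Section 2 lists the facts that we quote. Theorem \ref{int} is proved in Section 3, and Theorem \ref{main} and Corollary \ref{kernel} in Section 4. We write $\|\cdot\|_q$ for the norm of $L^q(X)$ and $a\wedge b$ for $\min\{a,b\}$. Relations between functions hold $\mu$-a.e., and a dot denotes the derivative in $t$.

\section{Preliminaries}

\subsection{Sobolev spaces and the heat flow}

The material of this subsection is standard and involves no curvature; see \cite{ags14a,gi15,fot11}. Let $(X,d,\mu)$ be proper and infinitesimally Hilbertian. We denote by $|\nabla g|$ the minimal weak upper gradient of $g$, and by $\la\nabla g,\nabla\psi\ra$ its polarization, which obeys the chain and Leibniz rules. Weak upper gradients are stable in the following sense.

\begin{lem}[\cite{ags14a,gi15}]\label{stab}
Suppose that $g_k\in W^{1,2}_\loc(X)$ and $|\nabla g_k|\le G_k$, and that $g_k\to g$ and $G_k\to G$ in $L^2_\loc(X)$. Then $g\in W^{1,2}_\loc(X)$ and $|\nabla g|\le G$.
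\end{lem}

Let $\Delta$, with domain $\dom\subset L^2(X)$, be the generator of the Dirichlet form $\int_X\la\nabla g,\nabla\psi\ra\,d\mu$ on $W^{1,2}(X)$. The heat flow $H_t=e^{t\Delta}$ is symmetric, preserves positivity, and is a contraction on $L^q(X)$ for each $q\in[1,\infty]$. By the spectral theorem, $H_t$ maps $L^2(X)$ into $\dom$ for $t>0$, and $t\mapsto H_t$ is of class $C^1$ on $(0,\infty)$ in the operator norm of $L^2(X)$, with the symmetric operator $\Delta H_t$ as derivative. Moreover, $H_t$ is strongly continuous on $L^2(X)$ at $t=0$, and
\begin{equation}\label{form}
\int_X\la\nabla g,\nabla\psi\ra\,d\mu=\lim_{s\to0^+}\frac1s\int_X(g-H_sg)\psi\,d\mu,\qquad g,\psi\in W^{1,2}(X).
\end{equation}

We shall need two forms of the chain rule, for $\theta(r)=\log(1+r)$ and for $\theta(r)=e^r-1$. First, let $0\le g\in\dom\cap L^\infty(X)$ and $\psi\in W^{1,2}(X)\cap L^\infty(X)$. Then $\theta(g)$ and $\theta'(g)\psi$ belong to $W^{1,2}(X)$, and testing $\Delta g$ against the latter gives
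\begin{equation}\label{chain}
-\int_X\la\nabla\theta(g),\nabla\psi\ra\,d\mu=\int_X\left[\theta'(g)\Delta g+\theta''(g)|\nabla g|^2\right]\psi\,d\mu.
\end{equation}
Second, if $t\mapsto g_t$ is differentiable in $L^2(X)$ and $0\le g_t\le M$ for a constant $M$, then $t\mapsto\theta(g_t)$ is differentiable in $L^2(X)$, with derivative $\theta'(g_t)\dot g_t$. Indeed, $\theta(g_{t+h})-\theta(g_t)=m_h(g_{t+h}-g_t)$, where $m_h$ is uniformly bounded and tends to $\theta'(g_t)$ in measure as $h\to0$.

\subsection{Curvature-dimension conditions and consequences}

An $RCD^\ast(0,N)$ space is an infinitesimally Hilbertian space satisfying the reduced curvature-dimension condition $CD^\ast(0,N)$. It is proper, it is an $RCD(0,\infty)$ space, and it satisfies \eqref{bl} by \cite[Theorem 7]{eks15}. In \cite[Section 2.3]{ji15}, the estimate \eqref{bl} is taken as the definition.

The following qualitative fact serves only to define $\log u$.

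\begin{lem}\label{pos}
Let $f$ be as in Theorem \ref{main} and $t>0$. On each ball, $H_tf$ is bounded from below by a positive constant.
\end{lem}

This is contained in Sturm's lower bound for the heat kernel \cite{st96}, which is how it is obtained in \cite{ji15}. It does not depend on the dimension bound. Indeed, on any $RCD(0,\infty)$ space, Li \cite[Theorem 3.1]{li16} proved that
$$(H_tg(x))^2\le H_t(g^2)(y)\,e^{d(x,y)^2/(2t)}$$
for bounded $g\ge0$ and all $x,y\in X$, with the continuous versions of both heat flows. Take a non-zero $g\in L^2(X)$ with $0\le g\le f\wedge1$. Since $H_t$ is injective on $L^2(X)$, there is an $x$ with $H_tg(x)>0$, and the lemma follows from $H_tf\ge H_t(g^2)$.

\section{The integrated Li-Yau inequality}

In this section, $0\le f\in L^1(X)\cap L^\infty(X)$ and
$$v_t:=\log(1+H_tf).$$
The curve $t\mapsto v_t$ is continuous on $[0,\infty)$ and differentiable on $(0,\infty)$ in $L^2(X)$, and $0\le v_t\le\|f\|_\infty$. For $t>0$ we have $v_t\in W^{1,2}(X)$ and $\dot v_t=\Delta H_tf/(1+H_tf)$. Hence \eqref{chain}, with $\theta(r)=\log(1+r)$ and $g=H_tf$, reads
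\begin{equation}\label{hj}
-\int_X\la\nabla v_t,\nabla\psi\ra\,d\mu=\int_X\left(\dot v_t-|\nabla v_t|^2\right)\psi\,d\mu,\qquad\psi\in W^{1,2}(X)\cap L^\infty(X).
\end{equation}
Take $\psi=H_r\eta$, with $r>0$ and $\eta\in L^1(X)\cap L^\infty(X)$ arbitrary. The left-hand side equals $\int_Xv_t\,\Delta H_r\eta\,d\mu$, so the symmetry of $H_r$ and $\Delta H_r$ gives
\begin{equation}\label{hj2}
H_r\dot v_t=\Delta H_rv_t+H_r(|\nabla v_t|^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{int}]
Set $\ez:=s/T^2$ and $w_t:=H_{\ez t^2}v_t$, so that $w_0=v_0$ and $w_T=H_sv_T$. The curve $t\mapsto w_t$ is continuous on $[0,T]$ and differentiable on $(0,T)$ in $L^2(X)$. Also, $0\le w_t\le\|f\|_\infty$, and $w_t\in\dom$ for $t>0$. By \eqref{hj2} and then \eqref{bl},
\begin{equation}\label{key}
\begin{aligned}
\dot w_t&=2\ez t\,\Delta w_t+\Delta w_t+H_{\ez t^2}(|\nabla v_t|^2)\\
&\ge2\ez t\,\Delta w_t+\Delta w_t+|\nabla w_t|^2+\frac{2\ez t^2}N(\Delta w_t)^2\\
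&=\Delta w_t+|\nabla w_t|^2+\frac{2\ez}N\Big(t\Delta w_t+\frac N2\Big)^2-\frac{N\ez}2.
\end{aligned}
\end{equation}

We now compare $e^{w_t}$ with $1+H_tf$. Fix $0\le\vz\in L^1(X)\cap L^\infty(X)$, write $\vz_t:=H_{T-t}\vz$, and put
$$F(t):=\int_X\vz\,d\mu+\int_X(e^{w_t}-1)\vz_t\,d\mu.$$
The last integral is the inner product of two curves in $L^2(X)$, so $F$ is continuous on $[0,T]$ and differentiable on $(0,T)$. Since $\|\vz_t\|_1\le\|\vz\|_1$, we have $\int_Xe^{w_t}\vz_t\,d\mu\le F(t)$. Using $\dot\vz_t=-\Delta\vz_t$, then \eqref{chain} with $\theta(r)=e^r-1$, and then \eqref{key}, we find
\begin{align*}
\dot F(t)&=\int_Xe^{w_t}\dot w_t\,\vz_t\,d\mu+\int_X\la\nabla(e^{w_t}-1),\nabla\vz_t\ra\,d\mu\\
&=\int_Xe^{w_t}\left(\dot w_t-\Delta w_t-|\nabla w_t|^2\right)\vz_t\,d\mu\ \ge\ -\frac{N\ez}2F(t).
\end{align*}
Therefore $F(T)\ge e^{-N\ez T/2}F(0)$. As $e^{w_0}-1=f$ and $\ez T=s/T$, this says that
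$$\int_Xe^{H_sv_T}\vz\,d\mu\ge e^{-Ns/(2T)}\int_X(1+H_Tf)\vz\,d\mu.$$
Since $\vz$ is arbitrary, \eqref{ily} follows.
\end{proof}

\section{The Li-Yau inequality}

For $t>0$, consider the bounded symmetric operator
$$A_t:=\Delta H_t+\frac N{2t}H_t$$
on $L^2(X)$. We begin with bounded integrable data, for which it suffices to let $s\to0$ in \eqref{ily}.

\begin{prop}\label{bdd}
For $0\le f\in L^1(X)\cap L^\infty(X)$ and $T,\delta>0$,
\begin{equation}\label{lyd}
\frac{|\nabla H_Tf|^2}{H_Tf+\delta}\le A_Tf+\frac{N\delta}{2T}.
\end{equation}
In particular, $A_Tf\ge0$.
\end{prop}

\begin{proof}
Replacing $f$ by $f/\delta$, we may assume that $\delta=1$. Let $\psi\ge0$ be Lipschitz with compact support. By \eqref{hj}, \eqref{form} and \eqref{ily},
$$\int_X\left(|\nabla v_T|^2-\dot v_T\right)\psi\,d\mu=\lim_{s\to0^+}\frac1s\int_X(v_T-H_sv_T)\psi\,d\mu\le\frac N{2T}\int_X\psi\,d\mu.$$
Thus $|\nabla v_T|^2-\dot v_T\le N/(2T)$, and multiplying by $1+H_Tf$ gives \eqref{lyd}. For the last assertion, let $\delta\to0$ in \eqref{lyd}.
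\end{proof}

The positivity of $A_t$ makes it bounded on every $L^q(X)$.

\begin{lem}\label{lq}
For $g\in L^1(X)\cap L^\infty(X)$, $t>0$ and $q\in[1,\infty]$,
$$\|A_tg\|_q\le\frac N{2t}\|g\|_q,\qquad\text{and hence}\qquad\|\Delta H_tg\|_q\le\frac Nt\|g\|_q.$$
\end{lem}

\begin{proof}
For $q=1$ we may assume that $g\ge0$. The curve $t\mapsto t^{N/2}H_tg$ has derivative $t^{N/2}A_tg\ge0$ in $L^2(X)$, so its difference quotients are non-negative. Since $\|H_{t+h}g\|_1\le\|H_tg\|_1\le\|g\|_1$ for $h>0$, they satisfy
$$\int_X\frac{(t+h)^{N/2}H_{t+h}g-t^{N/2}H_tg}{h}\,d\mu\le\frac{(t+h)^{N/2}-t^{N/2}}h\,\|g\|_1.$$
Fatou's lemma, along a sequence $h\to0^+$ for which they converge $\mu$-a.e., settles the case $q=1$. The case $q=\infty$ follows by the symmetry of $A_t$, and the other cases by the Riesz-Thorin theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x_0\in X$ and let $f_k:=(f\wedge k)\chi_{B(x_0,k)}$. These functions lie in $L^1(X)\cap L^\infty(X)$, increase with $k$, and converge to $f$ in $L^q(X)$. Thus $H_tf_k\to u(\cdot,t)$ in $L^q(X)$, uniformly in $t$. By Lemma \ref{lq}, the derivatives $\Delta H_tf_k$ also converge in $L^q(X)$, locally uniformly in $t>0$. Let $B$ be any ball. Each curve $t\mapsto H_tf_k$ belongs to $C^1((0,\infty);L^1(B))$, hence so does $u$, and
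$$A_tf_k\to\dot u(\cdot,t)+\frac N{2t}u(\cdot,t)\qquad\text{in }L^1(B),\text{ for every }t>0.$$
By Proposition \ref{bdd}, the sequence $A_tf_k$ is non-negative and increasing. In particular it is bounded above by its limit, and $t^{N/2}u(\cdot,t)$ is non-decreasing in $t$.

From now on $u$ and $\dot u$ are evaluated at time $T$. Put $g_k:=\sqrt{H_Tf_k+1/k}$. By \eqref{lyd} with $\delta=1/k$,
$$4|\nabla g_k|^2\le A_Tf_k+\frac N{2Tk}\le\dot u+\frac N{2T}u+\frac N{2Tk}.$$
Moreover $g_k\to\sqrt u$ in $L^2_\loc(X)$, because $|\sqrt a-\sqrt b|^2\le|a-b|$. Lemma \ref{stab} shows that $\sqrt u\in W^{1,2}_\loc(X)$ and
\begin{equation}\label{sqrt}
4|\nabla\sqrt u|^2\le\dot u+\frac N{2T}u.
\end{equation}

By Lemma \ref{pos} at time $T/2$ and the monotonicity of $t^{N/2}u(\cdot,t)$, the solution has a positive lower bound on $B\times[T/2,2T]$ for each ball $B$. The chain rule therefore gives $\log u=2\log\sqrt u\in W^{1,2}_\loc(X)$, with
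$$|\nabla\log u|^2=\frac{4|\nabla\sqrt u|^2}u\qquad\text{and}\qquad\frac{\partial}{\partial t}\log u=\frac{\dot u}u.$$
Dividing \eqref{sqrt} by $u$ yields \eqref{ly}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kernel}]
For $0<\tau<t$, the function $p_\tau(\cdot,y)$ is a probability density and $p_t(\cdot,y)=H_{t-\tau}p_\tau(\cdot,y)$; see \cite{agmr15}. Theorem \ref{main} with $q=1$ gives the inequality with $N/(2(t-\tau))$ on the right. Let $\tau\to0$.
\end{proof}

\begin{rem}
Lemma \ref{pos} was not used before \eqref{sqrt}. The Li-Yau inequality in the form \eqref{sqrt} therefore holds on every proper infinitesimally Hilbertian space satisfying \eqref{bl}, with no further assumption.
\end{rem}

\end{document}
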